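# When are two classical processes equal? A Böhm theorem for linear logic and the undecidability of its relational model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three equivalences on proofs of propositional linear logic, read as session-typed processes, with additives and exponentials both present. First, we prove a Böhm theorem: contexts that can flip a coin and abort fail to distinguish two processes exactly when the processes have the same sliced proof net. Hence the weighted relational model is injective on these nets for the whole propositional logic, and its equality is decidable. Second, equality in the ordinary relational model is $\Pi^0_1$-complete, already at one fixed sequent. So de Carvalho's injectivity theorem for the multiplicative-exponential fragment has no effective extension to the additives. Third, at ground types and with the mix rules, deterministic contextual equivalence is decidable and has a finite, computable, fully abstract model.

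## 1. Introduction

Proofs of classical linear logic are the processes of Wadler's calculus CP [18]. Montesi and Peressotti [15] gave them a labelled transition system and ended by asking for their behavioural theory, in particular for an understanding of contextual equivalence. On the logical side this is the problem of the identity of proofs. One wants finite canonical forms, a model that separates them, contexts that separate them, and a decision procedure.

### Previous results

- Atkey [1] proved that the relational model is sound for an observational equivalence on CP. Kokke, Montesi and Peressotti [9] proved, for a hypersequent calculus, that bisimilarity, barbed congruence and a refinement of Atkey's denotational equivalence coincide. In their calculus, duplication and disposal of servers are observable actions.
- De Carvalho [3] proved that the relational model is injective on proof nets of multiplicative-exponential linear logic (MELL), settling a conjecture of Tortora de Falco [17]. Relational equality is therefore decidable without additives.
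- With additives and exponentials together, Laurent and Tortora de Falco [11] proved injectivity on sliced nets for the polarised fragment corresponding to the simply typed λ-calculus with pairing. That calculus has no sums or Booleans.
- Pagani [16] studied separation by contexts in the multiplicative fragment. Ehrhard, Pagani and Tasson [5] proved that probabilistic coherence spaces are fully abstract for probabilistic PCF. Their characterisation is an equality of infinite matrices and gives no decision procedure.

To my knowledge, no injectivity or separation theorem was known for the whole propositional logic, and the decidability of its relational equality had not been settled.

### New results

A proof $P$ denotes a matrix $[\![P]\!]$ that counts how many of its runs produce each observation. The support $\mathrm{Rel}(P)$ of this matrix is its relational semantics. A *randomised* process or context may also flip a fair coin and abort. Precise definitions are in §2 and §3.1.

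**Theorem A (separation).** *Let $P,Q$ be proofs of the same sequent of propositional linear logic, with or without mix, or more generally randomised processes of the same type. The following are equivalent.*

1. *Normal forms of $P$ and $Q$ have the same sliced net.*
2. $[\![P]\!]=[\![Q]\!]$.
3. *Every randomised context succeeds with the same probability on $P$ and on $Q$.*

*In particular, these conditions are decidable.*

**Theorem B (undecidability).** *Deciding whether $\mathrm{Rel}(P)=\mathrm{Rel}(Q)$ is $\Pi^0_1$-complete. It remains so for mix-free proofs of one fixed sequent. These proofs can be taken to be translations of simply typed terms whose variables have types $\mathsf{Bool}$ and $\mathsf{Bool}\to\mathsf{Bool}$.*

Call a formula *ground* if it contains no atom, $0$ or $\top$. These are the session types of [9].

**Theorem C (deterministic contexts).** *For proofs with mix over ground formulas, contextual equivalence with Boolean results is decidable. Each sequent has finitely many equivalence classes, and they form a computable model.*

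On ground sequents we therefore have

$$\underbrace{[\![P]\!]=[\![Q]\!]}_{\text{decidable}}\ \Longrightarrow\ \underbrace{\mathrm{Rel}(P)=\mathrm{Rel}(Q)}_{\text{undecidable}}\ \Longrightarrow\ \underbrace{P\text{ and }Q\text{ are contextually equivalent}}_{\text{decidable}} .$$

By Theorem B, relational equality, which is Atkey's denotational equivalence, is not recursively enumerable. No effective axiomatisation, computable canonical form or semi-decidable bisimilarity can capture it. Theorem A shows that the obstruction disappears once multiplicities are kept.

## 2. Processes, matrices and contexts

Formulas are built from atoms $X,X^\perp$ and units $1,\bot,0,\top$ using $\otimes$, ⅋, $\oplus$, $\&$, $!$ and $?$. A *process* of type $\Gamma$ is a proof of $\vdash\Gamma$ in Girard's one-sided sequent calculus [6], extended with two rules:

- $\mathsf{mix}_0$ proves the empty sequent;
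- $\mathsf{mix}$ infers $\vdash\Gamma,\Delta$ from $\vdash\Gamma$ and $\vdash\Delta$.

This is propositional CP with mix. We identify a sequent with the ⅋ of its formulas when convenient. A proof is *normal* if it is cut-free and its axioms are atomic. Cut elimination and axiom expansion turn any proof effectively into a normal one.

### Matrices

Each formula $A$ has a set $|A|$ of *points*.

- Atoms have the points $1,2,3,\dots$.
- The units $1,\bot$ have one point $*$, and $0,\top$ have none.
- The points of a multiplicative formula are pairs $(a,b)$.
- The points of an additive formula are tagged points $i\cdot a$, with $i\in\{1,2\}$.
- The points of $!A$ and $?A$ are the finite multisets over $|A|$.

A point of a sequent is a tuple of points. The matrix $[\![P]\!]$ assigns a number to each point of the conclusion. In the following clauses, $p,q$ or $p_1,p_2$ are the matrices of the premises.

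| Rule | Matrix |
|---|---|
| axiom | $(a,a')\mapsto\delta_{a,a'}$ |
| $1$, $\mathsf{mix}_0$ | the single entry $1$ |
| $\top$ | no entries |
| $\bot$, ⅋ | $p$, reindexed |
| $\otimes$, $\mathsf{mix}$ | the product of the entries of $p$ and $q$ |
| cut | $(\gamma,\gamma')\mapsto\sum_a p(\gamma,a)\,q(\gamma',a)$ |
| $\oplus_i$ | $(\gamma,j\cdot a)\mapsto\delta_{i,j}\,p(\gamma,a)$ |
| $\&$ | $(\gamma,i\cdot a)\mapsto p_i(\gamma,a)$ |
| weakening | $(\gamma,[\,])\mapsto p(\gamma)$, and $0$ elsewhere |
| dereliction | $(\gamma,[a])\mapsto p(\gamma,a)$, and $0$ elsewhere |
| contraction | $(\gamma,\mu)\mapsto\sum_{\mu_1+\mu_2=\mu}p(\gamma,\mu_1,\mu_2)$ |
| promotion | $(\gamma,[a_1,\dots,a_n])\mapsto\sum_{\gamma_1+\dots+\gamma_n=\gamma}\prod_i p(\gamma_i,a_i)$ |

This is the weighted relational model [10]. We use its soundness: *normalisation preserves the matrix, whichever sets interpret the atoms.* The entries of a normal proof are finite and computable. The support $\mathrm{Rel}(P)$ is the usual multiset-based relational semantics.

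### Randomised processes

These may use two further rules at any type:

- $\mathsf{fail}$ has no premise and has matrix $0$;
- $\mathsf{choice}$ has two premises of the same type as its conclusion and has matrix $\frac12(p+q)$.

Both abbreviate ordinary communication on two external channels, of types $\Omega=\ ?(\bot\&\bot),\ ?\top$. A choice is a request to the first channel, followed by a case analysis. A failure is a request to the second, followed by the $\top$ rule. Sharing $\Omega$ by contraction and weakening turns a randomised $P$ of type $\Gamma$ into an ordinary proof $P^\Omega$ of $\vdash\Gamma,\Omega$. By induction,

$$[\![P]\!](\gamma)=\sum_\mu 2^{-|\mu|}\,[\![P^\Omega]\!](\gamma,\mu,[\,]).$$

Conversely, take a normal proof of $\vdash\Gamma,\Omega$ and erase $\Omega$ together with all its ancestors. A $\&$ rule on an erased formula becomes $\mathsf{choice}$, a $\top$ rule on one becomes $\mathsf{fail}$, and the other rules on erased formulas disappear. The same identity holds. To see this by induction, sum over the points of the erased formulas with a factor $\frac12$ for each tag.

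So every randomised process has a computable normal form with the same matrix.

A normal process of empty type is built from $\mathsf{mix}_0$, $\mathsf{mix}$, $\mathsf{choice}$ and $\mathsf{fail}$. Its single matrix entry is the probability that it executes no $\mathsf{fail}$. For any $R$ of empty type, let $\Pr(R)$ be this success probability for a normal form of $R$. It equals the entry of $[\![R]\!]$.

A *context* is a derivation with one hole. Condition 3 of Theorem A means that

$$\Pr(K[P\sigma])=\Pr(K[Q\sigma])$$

for every substitution $\sigma$ of atom-free formulas for atoms and every randomised context $K$ with empty conclusion.

## 3. Proof of Theorem A

The difficulty is that a matrix pools all the requests made on a channel. It does not show which request came from which server. We evaluate nets against tests that apply a function to the outcome of querying a server. If these functions are uninterpreted symbols, the nesting of servers stays visible. Interpolation then replaces the symbols by polynomials, and contexts can implement polynomial tests.

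### 3.1 Sliced nets

Slices are due to Girard [6]; see also [11]. As in the Danos–Regnier syntax used in [3], we do not record where contractions and weakenings occur. We define trees, slices and nets by mutual induction.

A *tree* of type $A$ is:

- a wire name $w$, if $A$ is atomic;
- $*$, if $A$ is $1$ or $\bot$;
- a pair $(u,v)$ of trees, if $A$ is multiplicative;
- a tagged tree $i\cdot u$, if $A$ is additive;
- a variable $x$ of type $?C$, said to be *declared* there, if $A=\,?C$;
- a *box* $!N$, where $N$ is a net of type $B$, if $A=\,!B$.

A *slice* of type $A$ is an expression

$$\langle u_0;\ x_1\triangleleft u_1,\dots,x_n\triangleleft u_n\rangle .$$

Its *head* $u_0$ is a tree of type $A$. In each *call* $x_i\triangleleft u_i$, the variable has a type $?C_i$ and the tree has type $C_i$. Outside boxes, each wire occurs exactly twice, at dual atoms, and no variable is declared twice. Wires are local to their slice. A declared variable is bound throughout the slice, including inside its boxes. Slices are identified up to renaming of wires and bound variables and up to the order of calls.

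A *net* is a finite formal $\mathbb Q$-linear combination of slices of one type. Equality of nets is decidable by recursion on the nesting of boxes: try all renamings and collect equal slices.

For a normal process $P$, define the closed net $\mathrm{net}(P)$ as follows. Its heads have one component for each formula of the sequent.

- The axiom, $1$ and $\mathsf{mix}_0$ give $\langle(w,w);\rangle$, $\langle *;\rangle$ and $\langle();\rangle$. The rules $\top$ and $\mathsf{fail}$ give $0$.
- The rules $\bot$, ⅋ and $\oplus_i$ act on each head. They respectively add a component $*$, pair two components, and tag a component.
- The rules $\otimes$ and $\mathsf{mix}$ act bilinearly. They join the heads and the calls of two slices with disjoint names.
- The rule $\&$ tags its two nets with $1$ and $2$ and adds them. The rule $\mathsf{choice}$ averages its two nets.
- Weakening adds a fresh variable to each head. Contraction identifies two variables of each head.
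- Dereliction replaces a head component $u$ by a fresh variable $x$ and adds the call $x\triangleleft u$.
- For promotion, rename so that every head of the premise has the form $(x_1,\dots,x_k,u)$ with the same $x_i$. Deleting the $x_i$ from the heads leaves a net $N$ in which they are free. The result is $\langle(x_1,\dots,x_k,!N);\rangle$.

### 3.2 Tests

Fix a commutative $\mathbb Q$-algebra $\mathcal R$. A *test* of type $A$ is a finite list of summands $t=\sum_j q_j\tau_j$, where $q_j\in\mathcal R$ and each $\tau_j$ is a *simple test* of type $A$. A simple test is:

- a positive integer, at an atom;
- $*$, a pair $(\tau,\tau')$ or a tagged simple test $i\cdot\tau$, as for trees;
- $\mathsf{srv}(t)$ at $?C$, where $t$ is a test of type $C$;
- $\mathsf{ask}(\varphi,t)$ at $!B$, where $t$ is a test of type $B$ and $\varphi:\mathcal R\to\mathcal R$ is any function.

A simple test *matches* a tree if their additive tags agree down to the exponential leaves. Then each wire end faces a number, each declared variable faces some $\mathsf{srv}(t')$, and each box faces some $\mathsf{ask}(\varphi,t')$.

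Let $s=\langle u_0;x_1\triangleleft u_1,\dots,x_n\triangleleft u_n\rangle$. Let $\rho$ assign a test of type $C$ to each free variable of type $?C$. Order the calls by decreasing size of the type of their variable. A call declares only variables of smaller types, so declarations precede the calls to them.

A *dispatch* of $s$ against $(t,\rho)$ goes through $u_0,\dots,u_n$, starting from $\rho'=\rho$. For each $i$ it does two things.

1. It chooses a summand $q_i\tau_i$ matching $u_i$. The summand is taken from $t$ if $i=0$ and from $\rho'(x_i)$ otherwise.
2. It extends $\rho'$ by $y\mapsto t'$ whenever a variable $y$ declared in $u_i$ faces $\mathsf{srv}(t')$.

Both ends of each wire must face the same number. With $\rho'$ the final environment, the *weight* of the dispatch is

$$\prod_{i=0}^n q_i\ \cdot\prod_{!N\text{ facing }\mathsf{ask}(\varphi,t')}\varphi\big(\mathrm{ev}(N;t',\rho')\big).$$

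Define $\mathrm{ev}(s;t,\rho)$ as the sum of the weights of all dispatches, and extend it linearly to nets. This is a recursion on the nesting of boxes, and it respects equality of nets. We omit $\rho$ when it is empty.

### 3.3 Tests and matrices

A test is *polynomial* if $\mathcal R=\mathbb Q$ and each $\varphi$ in it is a polynomial $\sum_n\varphi_nY^n$. Such a test defines a function $t:|A|\to\mathbb Q$, linear in its summands:

$$k(a)=\delta_{k,a},\qquad *(*)=1,\qquad(\tau,\tau')(a,b)=\tau(a)\tau'(b),\qquad(i\cdot\tau)(j\cdot a)=\delta_{i,j}\tau(a),$$

$$\mathsf{srv}(t)(\mu)=t^\mu,\qquad\mathsf{ask}(\varphi,t)(\mu)=\varphi_{|\mu|}\,m(\mu)\,t^\mu .$$

Here $t^\mu=\prod_{a\in\mu}t(a)$, with multiplicity, and $m(\mu)$ is the number of sequences that enumerate $\mu$.

A point is *$D$-bounded* if its atomic entries are at most $D$ and its multisets at $!$-positions have at most $D$ elements. A polynomial test is *$D$-bounded* if the numbers at its atoms and the degrees of its polynomials are at most $D$. Such a test vanishes outside the $D$-bounded points.

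**Lemma 1.** *The support of a normal process contains only finitely many $D$-bounded points.*

*Proof.* An atomic axiom has $D$ such points. For every other rule, a bounded point in the support of the conclusion is assembled from at most $\max(D,2)$ bounded points in the supports of the premises. Conclude by induction. ∎

**Lemma 2.** *For normal $P$ and polynomial $t$,*

$$\sum_a[\![P]\!](a)\,t(a)=\mathrm{ev}(\mathrm{net}(P);t).$$

*Proof.* The sum is finite by Lemma 1. By linearity, assume that the test is a tuple of simple tests. We show that both sides obey the same recursion on $P$. Write $E$ for the value on the premise, and display only the active components.

- An axiom gives $\delta_{k,k'}$ at $(k,k')$. The rules $1$ and $\mathsf{mix}_0$ give $1$, and $\mathsf{fail}$ gives $0$. The conclusion of a $\top$ rule has no simple test.
- The rules $\bot$ and ⅋ keep the value, $\otimes$ and $\mathsf{mix}$ multiply values, and $\mathsf{choice}$ averages them.
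- At $j\cdot\tau$, the rule $\oplus_i$ gives $\delta_{i,j}E(\tau)$, and $\&$ gives the value of premise $j$ at $\tau$.
- At $\mathsf{srv}(t)$ with $t=\sum_jq_j\tau_j$, weakening keeps the value, contraction gives $E(\mathsf{srv}(t),\mathsf{srv}(t))$, and dereliction gives $\sum_jq_jE(\tau_j)$.
- At $\mathsf{ask}(\varphi,t)$, promotion gives $\varphi\big(\sum_jq_jE(\tau_j)\big)$.

For the right side, each clause is read off the definition of dispatch. For the left side, only contraction and promotion need a calculation. Contraction follows from $t^{\mu_1+\mu_2}=t^{\mu_1}t^{\mu_2}$.

For promotion, the tests on the context are all of the form $\mathsf{srv}$. Their product $S$ therefore satisfies $S(\gamma_1+\gamma_2)=S(\gamma_1)S(\gamma_2)$. The factor $m(\mu)$ turns the sum over multisets into a sum over sequences, so the left side is

$$\sum_n\varphi_n\sum_{(\gamma_i,a_i)_{i\le n}}\ \prod_{i=1}^n p(\gamma_i,a_i)S(\gamma_i)t(a_i)=\varphi\Big(\sum_{\gamma,a}p(\gamma,a)S(\gamma)t(a)\Big).\qquad∎$$

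**Lemma 3.** *Let $F\subseteq|A|$ be a finite set of $D$-bounded points. Every function $F\to\mathbb Q$ is the restriction of a $D$-bounded polynomial test.*

*Proof.* The restrictions form a subspace of $\mathbb Q^F$. We use induction on $A$. For atoms, units, additives and multiplicatives, indicator functions are obtained directly, by tagging, or by pairing tests bilinearly.

For an exponential, let $F'$ be the set of elements of members of $F$. By induction, every $v\in\mathbb Q^{F'}$ is the restriction of a $D$-bounded test $t_v$. The monomials $v^\mu$, for $\mu\in F$, are linearly independent functions of $v$. Hence the vectors $(v^\mu)_{\mu\in F}$ span $\mathbb Q^F$.

These vectors are the restrictions of the tests $\mathsf{srv}(t_v)$. The restrictions of $\mathsf{ask}(1+Y+\dots+Y^D,t_v)$ are the vectors $(m(\mu)v^\mu)_{\mu\in F}$, which also span. ∎

### 3.4 A generic test separates nets

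**Proposition 4.** *For every nonzero closed net $N$ there is a polynomial test $t$ with $\mathrm{ev}(N;t)\ne0$.*

*Proof.* Define the *size* of a slice as its number of trees (head and calls), plus its number of wires, plus the largest size of a net in one of its boxes. The size of a net is the largest size of a slice with nonzero coefficient. Empty maxima are $0$. Let $W$ be the size of $N$.

**Step 1: a free algebra.** Take countably many constants $\xi$ and unary function symbols $\varphi$. Let $G_0$ be the set of constants. Let $G_{i+1}$ consist of $G_i$ and all formal expressions $\varphi(r)$ with $r\in\mathbb Q[G_i]$. Put $\mathcal R=\mathbb Q[\bigcup_iG_i]$.

Each symbol $\varphi$ defines a function on $\mathcal R$. Its value $\varphi(r)$ is an indeterminate from which both $\varphi$ and $r$ can be recovered.

**Step 2: the generic test.** A *shape* of type $A$ is a simple test with holes at its exponential leaves and with numbers in $\{1,\dots,W\}$. Each type has finitely many shapes.

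Define the generic test by induction on the type. It has $W$ summands for each shape, and the coefficient of each is a constant. Each hole is filled with $\mathsf{srv}(g')$ or $\mathsf{ask}(\varphi,g')$, where $g'$ is a fresh copy of the generic test of the relevant subformula. No constant or function symbol is used twice anywhere.

Let $g$ be the generic test of the type of $N$. We name its parts, always as occurrences in $g$.

- A *handler* is a summand, at any depth. It is identified by its constant.
- A *server* is a test directly under $\mathsf{srv}$. Its *owner* is the handler having that leaf.
- A *probe* is $g$ itself or a test directly under $\mathsf{ask}$.

Each handler is a summand of exactly one server or probe. When evaluating against these tests, the weight of any dispatch is a monomial of $\mathcal R$ with coefficient $1$.

**Step 3: injectivity.** We prove the following by strong induction on $n$.

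> Let $H$ be a set of handlers with $n+|H|\le W$. Let $\rho$ be an injective assignment of servers to variables, all of whose owners lie in $H$. Let $t$ be a probe. Then $M\mapsto\mathrm{ev}(M;t,\rho)$ is injective on nets of the type of $t$ that have size at most $n$ and free variables in the domain of $\rho$.

These nets form a vector space, and the map is linear. So let $M\ne0$ be one of them. Choose a slice $s$ with coefficient $q\ne0$ in $M$, and let $\ell\ge1$ be its number of trees.

Choose a dispatch of $s$ that gives distinct numbers to distinct wires and uses $\ell$ distinct handlers outside $H$. Such a dispatch exists. There are at most $W$ wires. At each step, $W$ handlers have the required shape, and at most $|H|+\ell-1<W$ are excluded. Let $\omega$ be the weight of this dispatch.

Suppose that a dispatch of some slice $s'$ of $M$ also has weight $\omega$. We show that $s'=s$.

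*Trees.* The constants among the factors of $\omega$ show that the second dispatch uses the same $\ell$ handlers, once each. This puts the trees of $s$ and $s'$ in bijection. Corresponding trees have the same type and the same tags.

*Variables.* The $\ell$ handlers are distinct and lie outside $H$. So both final environments are injective. They have the same range, namely the range of $\rho$ together with the servers owned by these handlers. Rename the variables declared in $s'$ so that both environments are the same map $\rho'$. Corresponding leaves now declare the same variable.

*Head and calls.* Exactly one of the $\ell$ handlers is a summand of a probe. It faces the head in both slices. Every other one is a summand of $\rho'(x)$ for a unique $x$, so it faces a call to $x$ in both slices.

*Wires.* Each number occurs at zero or two atomic leaves of the shapes of these handlers. So the wires of $s'$ join the same leaves as those of $s$.

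*Boxes.* Let $!L$ and $!L'$ be corresponding boxes, facing $\mathsf{ask}(\varphi,t')$. Exactly one factor of $\omega$ has outermost symbol $\varphi$. Reading off its argument gives

$$\mathrm{ev}(L;t',\rho')=\mathrm{ev}(L';t',\rho').$$

Both nets have size at most $n-\ell$. The induction hypothesis, with the $\ell$ handlers added to $H$, gives $L=L'$.

Thus $s'=s$. The coefficient of $\omega$ in $\mathrm{ev}(M;t,\rho)$ is therefore $q$ times a positive integer, and the claim follows.

Taking $H$ and $\rho$ empty and $n=W$, we obtain $r_0:=\mathrm{ev}(N;g)\ne0$.

**Step 4: interpolation.** Let $G$ be the finite set of indeterminates occurring in $r_0$, including those occurring hereditarily inside arguments. Choose an evaluation $\pi:\mathbb Q[G]\to\mathbb Q$ such that

- $\pi(r_0)\ne0$, and
- $\pi(r)\ne\pi(r')$ whenever $\varphi(r)$ and $\varphi(r')$ are distinct members of $G$.

This only requires avoiding the zeros of finitely many nonzero polynomials.

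By Lagrange interpolation, each symbol $\varphi$ has a polynomial $\hat\varphi$ with $\hat\varphi(\pi(r))=\pi(\varphi(r))$ for all $\varphi(r)\in G$. Define a $\mathbb Q$-algebra homomorphism $h:\mathcal R\to\mathbb Q$ recursively. It agrees with $\pi$ on the constants in $G$, sends the other constants to $0$, and satisfies $h(\varphi(r))=\hat\varphi(h(r))$. By induction on nesting, $h$ agrees with $\pi$ on all of $G$.

Let $t$ be $g$ with each $\xi$ replaced by $h(\xi)$ and each $\varphi$ by $\hat\varphi$. The map $h$ commutes with every operation in the definition of $\mathrm{ev}$. Hence $\mathrm{ev}(N;t)=h(r_0)\ne0$. ∎

Giving distinct values to distinct wires is a familiar device, used for injective experiments [17] and in completeness proofs for vector spaces [8].

### 3.5 Completing the proof

All three conditions of Theorem A are unchanged when $P,Q$ are replaced by the chosen normal forms. So assume that $P,Q$ are normal, of type $A$.

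**(1) ⇒ (2).** Given a point $a$, choose $D$ so that $a$ is $D$-bounded. By Lemma 1, the set $F$ consisting of $a$ and the $D$-bounded points in the two supports is finite. By Lemma 3, some $D$-bounded test $t$ restricts on $F$ to the indicator of $a$. Lemma 2 gives

$$[\![P]\!](a)=\mathrm{ev}(\mathrm{net}(P);t)=\mathrm{ev}(\mathrm{net}(Q);t)=[\![Q]\!](a).$$

**(2) ⇒ (3).** Embed the countable set $|\sigma(X)|$ in $|X|$ for each atom $X$. By induction on the normal proof, $[\![P\sigma]\!]$ is the resulting restriction of $[\![P]\!]$. So $[\![P\sigma]\!]=[\![Q\sigma]\!]$. Matrices are defined compositionally, so the success probabilities agree in every context.

**(3) ⇒ (1).** Suppose $N=\mathrm{net}(P)-\mathrm{net}(Q)\ne0$. Proposition 4 gives a polynomial test $t$, say $D$-bounded with $D\ge1$, such that $\mathrm{ev}(N;t)\ne0$.

We turn its coefficients into probabilities by an argument from [5]. The value $\mathrm{ev}(N;t)$ is a polynomial function of all the coefficients $q_j$ and $\varphi_n$ in $t$. This polynomial is nonzero, so it cannot vanish at all tuples of small positive dyadic rationals. We may therefore assume that all coefficients are positive and dyadic, and that those of each sum and of each $\varphi$ add up to at most $1$.

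Let $\sigma$ send each atom to $1\oplus\dots\oplus1$ with $D$ summands, whose points we call $1,\dots,D$. By induction we build a randomised process $T_t$ of type $(A\sigma)^\perp$ whose matrix is $t$.

- For $\sum_jq_j\tau_j$, use fair choices to run $T_{\tau_j}$ with probability $q_j$, and fail otherwise.
- For $*$, use the proof of $\vdash1$, or the proof of $\vdash\bot$ from $\mathsf{mix}_0$.
- For a pair, use $\otimes$, or $\mathsf{mix}$ followed by ⅋.
- For $i\cdot\tau$, use $\oplus_i$, or $\&$ with $\mathsf{fail}$ in the other branch. A number is now a sequence of tags followed by $*$, so it is covered too.
- For $\mathsf{srv}(t')$, promote $T_{t'}$.
- For $\mathsf{ask}(\varphi,t')$, choose $n$ with probability $\varphi_n$, and fail otherwise. Then mix $n$ copies of $T_{t'}$, derelict each, and contract. For $n=0$, weaken $\mathsf{mix}_0$.

The clauses of §2 give exactly the functions of §3.3. By Lemma 2,

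$$\Pr(\mathrm{cut}(P\sigma,T_t))-\Pr(\mathrm{cut}(Q\sigma,T_t))=\mathrm{ev}(N;t)\ne0 .$$

So condition 3 fails. This proves the equivalence, which also shows that the net does not depend on the choice of normal form. Normal forms and nets are computable, and equality of nets is decidable. Theorem A follows. ∎

**Corollary 5.** *For recursion-free PCF over Booleans, with divergence and a fair coin, equality of denotations in probabilistic coherence spaces is decidable at all types.*

*Proof.* Girard's call-by-name translation sends these terms to randomised processes, with $\mathsf{fail}$ for divergence. Their denotations in probabilistic coherence spaces [4] are the matrices of §2. ∎

This is the model proved fully abstract for probabilistic PCF in [5]. By contrast, contextual equivalence of deterministic finitary PCF is undecidable [12].

## 4. Proof of Theorem B

Matrix entries are computable, so relational equality is in $\Pi^0_1$. For hardness we reduce from Hilbert's tenth problem, first to an inclusion and then to an equality. The same overall route was used for vector addition systems [7].

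### 4.1 A small language

Consider the terms

$$M::=\mathsf{tt}\mid\mathsf{ff}\mid c\mid f(M)\mid\mathsf{if}\ M\ \mathsf{then}\ M\ \mathsf{else}\ M,$$

with variables $c:\mathsf{Bool}$ and $f:\mathsf{Bool}\to\mathsf{Bool}$. Put $\mathbb B=1\oplus1$. Girard's translation sends a term to a mix-free proof. Its sequent has a formula $?\mathbb B^\perp$ for each $c$, a formula $?(!\mathbb B\otimes\mathbb B^\perp)$ for each $f$, and a formula $\mathbb B$ for the result.

Unfolding §2, the elements of $\mathrm{Rel}(M)$ are the points of the *runs* of $M$. The point of a run is its result together with its multiset of events.

- A constant returns itself and has no event.
- A run of $c$ returns any Boolean $b$, with the event $(c,b)$.
- A run of $f(M)$ consists of any number $n\ge0$ of runs of $M$, with results $b_1,\dots,b_n$. It returns any $b$ and adds the event $(f,[b_1,\dots,b_n],b)$.
- A conditional runs its guard and then the selected branch.

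Write $M;N$ for $\mathsf{if}\ M\ \mathsf{then}\ N\ \mathsf{else}\ N$. It runs $M$, discards the result, and runs $N$. When speaking of occurrences, we treat ";" as a primitive.

### 4.2 Encoding equations

The Davis–Putnam–Robinson–Matiyasevich theorem states that every recursively enumerable set is Diophantine [13]. Apply it to a $\Sigma^0_1$-complete set and name the subexpressions of the polynomial equation. This gives a finite system of equations of the forms

$$x=\kappa,\qquad x=y+z,\qquad x=yz,$$

fixed except for one constant $\kappa\in\mathbb N$, whose solvability in $\mathbb N$ is $\Sigma^0_1$-complete.

For each unknown $v_1,\dots,v_k$ of the system take a Boolean variable $c_{v_i}$, and put

$$C=c_{v_1};\dots;c_{v_k};\mathsf{tt}.$$

A *site* is an occurrence of $C$. Each equation has a *block*, with its own sites and its own function variables. It also has *requirements* $(v,S)$, where $v$ is an unknown and $S$ is a set of sites.

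| Equation | Block | Requirements |
|---|---|---|
| $x=\kappa$ | $C_1;\dots;C_\kappa;\mathsf{tt}$ | $(x,\{C_1,\dots,C_\kappa\})$ |
| $x=y+z$ | $f(C_1);\,g(C_2)$ | $(y,\{C_1\})$, $(z,\{C_2\})$, $(x,\{C_1,C_2\})$ |
| $x=yz$ | $g(C_1);\,f(C_2;g(C_3);\mathsf{tt})$ | $(z,\{C_1\})$, $(y,\{C_2\})$, $(x,\{C_3\})$ |

Let $L$ run two further sites, called *spare*, then run all the blocks, and then return $\mathsf{tt}$.

For a run $r$ of $L$, let $\#_S(r)$ be its number of visits to sites in $S$. For a point $p$, let $n_v(p)$ be its number of events $(c_v,\mathsf{tt})$.

Take a fresh Boolean variable $a$. For each requirement $(v,S)$ define two variants of $L$.

- In $L^-_{v,S}$, replace $c_v$ by $\mathsf{if}\ c_v\ \mathsf{then}\ a\ \mathsf{else}\ \mathsf{tt}$ at every site outside $S$.
- In $L^+_{v,S}$, replace $c_v$ by $\mathsf{if}\ c_v\ \mathsf{then}\ \mathsf{tt}\ \mathsf{else}\ a$ at every site in $S$ and at both spare sites.

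All terms are typed in the same context.

**Lemma 6.** *A point $p\in\mathrm{Rel}(L)$ lies in $\mathrm{Rel}(L^-_{v,S})\cup\mathrm{Rel}(L^+_{v,S})$ if and only if some run $r$ of $L$ with point $p$ has $\#_S(r)\ne n_v(p)-1$.*

*Proof.* The point $p$ has no $a$-event. So $p\in\mathrm{Rel}(L^-_{v,S})$ exactly when it is the point of a run $r$ of $L$ in which all reads of $c_v$ outside $S$ return $\mathsf{ff}$. Such a run has $n_v(p)\le\#_S(r)$.

Likewise, $p\in\mathrm{Rel}(L^+_{v,S})$ exactly when it is the point of a run $r$ in which all reads of $c_v$ in $S$ and at the spare sites return $\mathsf{tt}$. Such a run has $n_v(p)\ge\#_S(r)+2$.

Conversely, $L$ discards every value it reads. Permuting the values among the reads of $c_v$ therefore changes neither the point of a run nor $\#_S$. If $n_v(p)\le\#_S(r)$, move all the $\mathsf{tt}$ values into $S$. If $n_v(p)\ge\#_S(r)+2$, fill $S$ and the spare sites with them. ∎

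Let $L_1,\dots,L_m$ list all the variants.

**Lemma 7.** *The system has a solution if and only if $\mathrm{Rel}(L)\not\subseteq\bigcup_i\mathrm{Rel}(L_i)$.*

*Proof.* Suppose that $p\in\mathrm{Rel}(L)$ lies outside the union. Give each unknown $v$ the value $n_v(p)-1$. By Lemma 6, *every* run $r$ with point $p$ satisfies $\#_S(r)=v$ for every requirement $(v,S)$. Every unknown occurs in a requirement, so these values lie in $\mathbb N$. The constant and sum equations hold at once.

Consider a product block in such a run. The call to $f$ evaluates its argument $y$ times, so the first call to $g$ is followed by $y$ further calls to $g$. The first call evaluates its argument $z$ times.

Exchange the whole subrun of the first call with that of any later call. Both calls have argument $C$ and both results are discarded, so we get another run with the same point $p$. In that run too, the first call must evaluate its argument $z$ times. Hence every call to $g$ does so. The site $C_3$ is thus visited $yz$ times, and $x=yz$.

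Conversely, take a solution and choose a run as follows. In each sum or product block, every call to $f$ evaluates its argument $y$ times and every call to $g$ does so $z$ times. Then $\#_S=v$ for every requirement $(v,S)$. Because of the spare sites, $c_v$ is read at least $v+2$ times. Let exactly $v+1$ of these reads return $\mathsf{tt}$, and let $p$ be the resulting point.

The events of $p$ record how often each call evaluates its argument, and this number is the same for all calls to a given function variable. So every run with point $p$ has the same numbers $\#_S$. By Lemma 6, $p$ lies outside the union. ∎

### 4.3 From inclusion to equality

Take a fresh Boolean variable $d$. For terms $M_0,\dots,M_m$ without $d$, let $U(M_0,\dots,M_m)$ be the decision tree that reads $d$ exactly $m+1$ times, with reads numbered from $0$. If read $i$ is the only one returning $\mathsf{tt}$, it runs $M_i$. In all other cases it returns $\mathsf{tt}$.

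The points with exactly one event $(d,\mathsf{tt})$ form a copy of $\bigcup_i\mathrm{Rel}(M_i)$, because a multiset forgets the position of that event. The other points do not depend on the $M_i$. Therefore

$$\mathrm{Rel}\big(U(L,L_1,\dots,L_m)\big)=\mathrm{Rel}\big(U(L_1,L_1,\dots,L_m)\big)$$

holds if and only if $\mathrm{Rel}(L)\subseteq\bigcup_i\mathrm{Rel}(L_i)$. By Lemma 7, this holds if and only if the system has no solution.

The two terms are computable from $\kappa$, and their typing context does not depend on $\kappa$. This proves Theorem B. ∎

Both additives and exponentials are needed. Without additives, decidability follows from [3]. Without exponentials, a sequent has finitely many points up to permutation of the atomic values, so equality is a finite check.

## 5. Proof of Theorem C

In this section all formulas are ground and no process or context is randomised.

By normalisation, a proof of the empty sequent has the empty tuple in its relational semantics. A proof $R$ of $\vdash\mathbb B$ has exactly one point, its *value* $\mathrm{val}(R)$. Define

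$$P\approx Q\iff\mathrm{val}(K[P])=\mathrm{val}(K[Q])\ \text{ for all contexts }K\text{ with conclusion }\vdash\mathbb B .$$

The idea is that a client can identify a server's equivalence class with finitely many requests. The server can then be replaced by the name of its class.

### 5.1 Without exponentials

Let $\approx_0$ be defined like $\approx$, but with exponential-free proofs and contexts. It is a congruence and contains relational equality.

Every exponential-free ground formula $A$ has a proof of $\vdash A$. This follows by induction, using $\mathsf{mix}_0$ for $\bot$ and $\mathsf{mix}$ for ⅋.

Deleting a mix with a proof of the empty sequent does not change the relational semantics. An exponential-free sequent has only finitely many normal proofs without such mixes, and proof search lists them. Let $T_1,\dots,T_m$ be this list for $\vdash A^\perp,\mathbb B$.

**Lemma 8.** *For exponential-free proofs $P,Q$ of $A$, we have $P\approx_0Q$ if and only if $\mathrm{val}(\mathrm{cut}(P,T_j))=\mathrm{val}(\mathrm{cut}(Q,T_j))$ for all $j$.*

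*Proof.* Let $K$ be an exponential-free context with conclusion $\Delta$. It suffices to find a proof $T$ of $\vdash A^\perp,\Delta$ such that $\mathrm{Rel}(K[P])=\mathrm{Rel}(\mathrm{cut}(P,T))$ for all $P$.

Replace the hole by an identity proof and carry the extra formula $A^\perp$ down the derivation. The only obstacle is a $\&$ rule, whose other premise lacks $A^\perp$. Mix that premise with a proof $Z$ of $\vdash A^\perp$. Since $\mathrm{cut}(P,Z)$ proves the empty sequent, this has no effect on the relational semantics of that branch. ∎

So $\approx_0$ is decidable. For each exponential-free $A$, the set $\mathrm{Cl}(A)$ of classes of proofs of $\vdash A$ is finite, nonempty and computable.

### 5.2 The model

Let $\mathcal C$ have exponential-free ground formulas as objects, and $\approx_0$-classes of proofs of $\vdash A^\perp,B$ as morphisms from $A$ to $B$. It is a $*$-autonomous category with binary products and coproducts and with $1\cong\bot$. Indeed, the structural maps are given by proofs, and all the required equations hold in the relational model.

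The functor $\mathrm{Cl}\cong\mathcal C(1,-)$ goes from $\mathcal C$ to nonempty finite sets. It has the left adjoint $S\mapsto\bigoplus_{s\in S}1$. This left adjoint is strong symmetric monoidal, since $\otimes$ distributes over $\oplus$.

We use the standard soundness theorem for linear/non-linear adjunctions [2, 14]. *A strong symmetric monoidal left adjoint from a cartesian category to a $*$-autonomous category induces an interpretation of the exponentials that is invariant under cut elimination and axiom expansion.* Binary additives are interpreted by products and coproducts. The additional commutation of cut with mix holds in $\mathcal C$ because it holds relationally.

Write $A^\circ$ and $P^\circ$ for the resulting interpretation. Explicitly,

$$(!A)^\circ=\bigoplus_{p\in\mathrm{Cl}(A^\circ)}1,$$

the interpretation of $?$ is dual, and the other connectives are unchanged. Dereliction reads an index $p$ and cuts against a representative of $p$. Weakening discards the index and contraction copies it. Promotion reads the indices in its context and returns the class of the resulting closed proof. Every other rule is applied to representatives.

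By Lemma 8 the interpretation is computable. It sends an exponential-free proof to its own class. A normal proof of $\vdash\mathbb B$ is exponential-free, so

$$\mathrm{val}(R^\circ)=\mathrm{val}(R)\quad\text{for every proof $R$ of }\vdash\mathbb B.\tag{$\dagger$}$$

**Lemma 9.** *For each ground $A$ there are proofs $e_A$ of $\vdash A^\perp,A^\circ$ and $d_A$ of $\vdash(A^\circ)^\perp,A$ that are both interpreted as the identity of $A^\circ$.*

*Proof.* We use induction on $A$. The cases $1$, $\otimes$ and $\oplus$ follow by functoriality. Dual connectives are handled by exchanging $e$ and $d$. It remains to treat $!A$.

The process $d_{!A}$ reads an index $p\in\mathrm{Cl}(A^\circ)$ and promotes the cut of a representative of $p$ with $d_A$. Its interpretation sends the index $p$ to itself.

For $e_{!A}$, let $T_1,\dots,T_m$ be the tests of Lemma 8 for $A^\circ$. The process makes $m$ requests to its server and passes the $j$-th through $e_A$ and $T_j$. It then branches on the $m$ Booleans and returns the index of the class that gives these answers. There is at most one such class by Lemma 8. If there is none, it returns any index.

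On the index $p$, the interpretation of $e_{!A}$ obtains the answers of $p$ and so returns $p$. By the universal property of the coproduct, both interpretations are identities. ∎

### 5.3 Full abstraction

We claim that $P\approx Q$ if and only if $P^\circ=Q^\circ$.

If $P^\circ=Q^\circ$, then $K[P]^\circ=K[Q]^\circ$ for every context $K$, and $(\dagger)$ gives $P\approx Q$.

Suppose that $P^\circ\ne Q^\circ$, where $P,Q$ have type $A$. By Lemma 8, some test $T$ distinguishes $P^\circ$ from $Q^\circ$. Let $K$ pass its hole through $e_A$ and then through $T$. By Lemma 9, $K[P]^\circ=\mathrm{cut}(P^\circ,T)$, and similarly for $Q$. By $(\dagger)$, $K[P]$ and $K[Q]$ have different values.

Finally, each $p\in\mathrm{Cl}(A^\circ)$ is the interpretation of a proof of $A$, namely the cut of a representative of $p$ with $d_A$. So the $\approx$-classes of type $A$ correspond exactly to the finite computable set $\mathrm{Cl}(A^\circ)$. This proves Theorem C. ∎

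## 6. Scope

The results are propositional and do not cover the polymorphism of [15]. The separating contexts of Theorem A use mix, although the equivalence of its conditions 1 and 2 applies unchanged to mix-free proofs. The proof of Theorem C needs mix and ground types. Atkey's operational equivalence [1] uses deterministic contexts but observes their communications as well as their results. Its decidability is not settled here.
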